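# The narrow hidden charm pentaquarks as one multiplet in the soliton picture of baryons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We diagonalize the rotational and hyperfine Hamiltonian of a soliton bound to a charmed and an anticharmed meson, with heavy quark symmetry and with all mixings inside the multiplet. One anticharmed level of grand spin 1, whose existence is assumed, yields seven isospin 1/2 pentaquarks. Their masses follow from one explicit $3\times3$ matrix and obey a parameter-free sum rule. In a limiting case all splittings and relative widths are fixed by the masses of ordinary charmed hadrons. One additive constant then reproduces the masses of the $P_c(4312)$, $P_c(4337)$, $P_c(4440)$ and $P_c(4457)$ with an rms deviation of 13 MeV. For negative parity one further constant reproduces their widths within the experimental errors.

## I. Introduction

The LHCb collaboration has by now reported four narrow structures in the $J/\psi\,p$ spectrum. The $P_c(4312)$, $P_c(4440)$ and $P_c(4457)$ were found in $\Lambda_b$ decay [1], the last two by resolving the $P_c(4450)$ of Ref. [2]. For the $P_c(4337)$ there is evidence at $3.1$–$3.7\sigma$ in $B_s$ decay [3]. Their spins and parities are unknown, and the broad $P_c(4380)$ [2] is unconfirmed.

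The first three are described accurately as members of a multiplet of seven $\Sigma_c^{(*)}\bar D^{(*)}$ molecules, which has no place for the fourth [4,5]. Quark models attribute the states to colour octet $uud$ clusters [6,7]. In the Born–Oppenheimer approach they are built on adjoint baryons [8,9]. Most recently Alasiri, Braaten and Bruschini have identified all four with the heavy quark spin quartet of a spin 3/2 adjoint baryon [9].

In this note we show that the soliton picture determines a complete multiplet in closed form, including its open charm decays, and that this multiplet accommodates all four states.

Scoccola, Riska and Rho [10] proposed to describe such pentaquarks as a soliton bound to a $D$ and a $\bar D$ meson, in the approach of Callan and Klebanov [11]. They found the lowest $3/2^-$ state at 4.40 GeV and a $5/2^+$ state at 4.64 GeV. Their rotational correction had an ambiguity of 70 MeV and neglected mixing. It could be evaluated only in a formulation without exact heavy quark symmetry (HQS), and the HQS calculation was left open.

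A later bound state study arranged the states in HQS multiplets and ascribed the $P_c(4440)$–$P_c(4457)$ splitting to symmetry breaking [12]. The holographic soliton model includes spin effects, but gives only three ground states, at 4340, 4360 and 4374 MeV [13]. We start from the HQS quantization of a single anticharmed meson by Oh, Park and Min [14]. The corresponding large $N_c$ towers for one heavy antiquark were studied in Ref. [15].

## II. Bound state description of the hidden charm multiplet

*Quantum numbers.* Denote the spins of the heavy quark and antiquark by $\vec s$ and $\vec{\bar s}$. Each meson also carries a light spin $\vec q$, an isospin $\vec t=\vec\tau/2$ and an orbital angular momentum $\vec\ell$. In the heavy quark limit the hedgehog field conserves the light grand spin $\vec\ell+\vec q+\vec t$.

The lowest $D$ level has light grand spin 0 and generates the $\Lambda_c$, $\Sigma_c$ and $\Sigma_c^*$. The lowest $\bar D$ level has light grand spin $K=1$ and positive parity. At infinite mass a negative parity $K=1$ level is degenerate with it [14]. We put the $D$ in its lowest level and assume an isolated $K=1$ level for the $\bar D$, bound or quasi-bound, of either parity.

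The rotor spin $R$ equals the total isospin, here 1/2, and
$$\vec J=\vec K+\vec R+\vec s+\vec{\bar s}.$$
There are therefore three states with $J=1/2$, three with $J=3/2$ and one with $J=5/2$. All have the parity of the $\bar D$ level.

*The Hamiltonian.* Collective quantization gives the rotational energy [10,14]
$$
H_{\rm rot}=\frac{(\vec R+\vec\theta_++\vec\theta_-)^2}{2\Omega},\qquad
\vec\theta=\vec t\,\cos F+(1-\cos F)\,\hat r\,(\hat r\cdot\vec t\,).\tag{1}
$$
Here $\Omega$ is the moment of inertia, $F(r)$ is the chiral angle, and $\pm$ is the charm of the meson. The operator $\vec\theta$ is $-\vec\Theta$ of Ref. [14]. We add the hyperfine energy $\Delta_M\,\vec q\cdot\vec{\bar s}$ of the $\bar D$, with $\Delta_M=m_{D^*}-m_D$.

Within the two levels the Wigner–Eckart theorem allows the replacements
$$
\vec\theta_+\to c_+\vec s,\qquad \vec\theta_-\to\tfrac{\alpha}{2}\vec K,\qquad \vec q\to\tfrac{\beta}{2}\vec K .\tag{2}
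$$
The constant $c_+$ is of order $1/m_Q$. The other two are $\alpha=2\langle\theta_3\rangle$ and $\beta=2\langle q_3\rangle$ in the state $K_3=1$. Both operators have norm at most 1/2, so $|\alpha|,|\beta|\le1$.

Without the $\bar D$, Eq. (1) reduces to $\Delta R^2/2+d\,\vec R\cdot\vec s$ plus a constant, with $\Delta=1/\Omega$ and $d=c_+\Delta$. We use the isospin averaged masses [16] 2286.5, 2453.5 and 2518.1 MeV for $\Lambda_c,\Sigma_c,\Sigma_c^*$, and 1867.2 and 2008.6 MeV for $D,D^*$. Then $\Delta_M=141.4$ MeV and
$$
\Delta=\tfrac13(m_{\Sigma_c}+2m_{\Sigma_c^*})-m_{\Lambda_c}=210.1\ {\rm MeV},\qquad
d=\tfrac23(m_{\Sigma_c^*}-m_{\Sigma_c})=43.1\ {\rm MeV}.
$$

The terms $\vec\theta_\pm^{\,2}$, which caused the ambiguity in Ref. [10], are grand spin scalars. They shift all seven states equally. Collecting such constants in $M_0$ we obtain
$$
H=M_0+\vec K\cdot(a\vec R+h\,\vec{\bar s}+e\,\vec s\,)+d\,\vec R\cdot\vec s,\qquad
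a=\frac{\alpha\Delta}{2},\quad h=\frac{\beta\Delta_M}{2},\quad e=\frac{\alpha d}{2}.\tag{3}
$$

This form is complete at orders $1/N_c$ and $1/m_Q$. In the heavy quark limit an invariant operator depends only on the light spin $j=|\vec K+\vec R|=1/2,\,3/2$, so it is a combination of 1 and $\vec K\cdot\vec R$. The $D\bar D$ force and the soliton recoil do not involve $\vec R$ at order $1/N_c$, and hence only change $M_0$. At order $N_c^0/m_Q$ the mesons are independent and the rotor decouples, which leaves only $\vec K\cdot\vec{\bar s}$. Other interactions of that order would merely redefine $\beta$.

The omitted spin structures are of order $1/(N_cm_Q)$ and $1/m_Q^2$. Judging from $d$, they may amount to a few tens of MeV.

Ref. [10] kept only the $\bar D$ states with $|\vec K+\vec{\bar s}|=1/2$. The term $a\vec K\cdot\vec R$ mixes them with their HQS partners, which lie $3h/2$ higher. For $\alpha=\beta=1$ one has $a=105$ MeV and $3h/2=106$ MeV, so this mixing is not small.

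*The mass formula.* Let $\vec\sigma=\vec R+\vec s$ and $\vec S=\vec\sigma+\vec{\bar s}$. For $J=1/2$ and $3/2$ we use the basis $(\sigma,S)=(0,\frac12),(1,\frac12),(1,\frac32)$. In it $\vec R\cdot\vec s={\rm diag}(-\frac34,\frac14,\frac14)$ and $\vec K\cdot\vec S={\rm diag}(x,x,y)$.

The operator $\vec K\cdot\vec{\bar s}$ conserves $\sigma$. By the projection theorem its diagonal elements are $x,-x/3,y/3$. Its $\sigma=1$ block has trace $-1/2$, and must therefore have the eigenvalues $1/2$ and $-1$. The off-diagonal element, which we call $-z$, then obeys $z^2=\frac12-\frac{xy}{9}$. Explicitly,
$$
(x,y,z)=\Big(-1,-\tfrac52,\tfrac{\sqrt2}{3}\Big)\ \ \text{for }J=\tfrac12,\qquad
\Big(\tfrac12,-1,\tfrac{\sqrt5}{3}\Big)\ \ \text{for }J=\tfrac32 .
$$

A cyclic permutation of the three spins 1/2 rotates the first two basis states by $\pm120^\circ$ and leaves the third unchanged. These two rotations turn $\vec K\cdot\vec{\bar s}$ into $\vec K\cdot\vec R$ and $\vec K\cdot\vec s$. Adding the terms of Eq. (3), the masses are the eigenvalues of
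$$
H_J=M_0+\begin{pmatrix}
xh-\frac34d & -\frac{x}{\sqrt3}(a-e) & \frac{\sqrt3}{2}z(a-e)\\[3pt]
-\frac{x}{\sqrt3}(a-e) & \frac x3(2a+2e-h)+\frac d4 & \frac z2(a+e-2h)\\[3pt]
\frac{\sqrt3}{2}z(a-e) & \frac z2(a+e-2h) & \frac y3(a+h+e)+\frac d4
\end{pmatrix},\tag{4}
$$
together with $M_{5/2}=M_0+\frac12(a+h+e)+\frac d4$.

The traces of Eq. (4) are $3M_0-\frac32(a+h+e)-\frac d4$ for $J=1/2$ and $3M_0-\frac d4$ for $J=3/2$. Hence, for every $M_0$, $\alpha$ and $\beta$,
$$
\sum_{J=1/2}M-2\sum_{J=3/2}M+3M_{5/2}=\tfrac23(m_{\Sigma_c^*}-m_{\Sigma_c})=43\ {\rm MeV}.\tag{5}
$$
The right hand side is of order $1/(N_cm_Q)$ and can be modified by the omitted terms. Its vanishing at orders $1/N_c$ and $1/m_Q$ does not depend on the soliton model used.

The seven molecules of Ref. [4] have the same spins but give a different value. Their two contact couplings cancel from this combination at first order. The thresholds then leave $m_{D^*}-m_D=141$ MeV, which is of order $1/m_Q$.

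*The limit $\alpha=\beta=1$.* Let $\chi_K$ be the triplet formed from $\vec t$ and $\vec q$. For the simplest wave functions the angular average of Eq. (1) gives $\beta=1$ and
$$
\alpha=\begin{cases}\frac13(1-2\langle\cos F\rangle)&\text{for } f(r)(\vec\tau\cdot\hat r)\chi_K\ \ (\text{positive parity}),\\[2pt]
\frac13(1+2\langle\cos F\rangle)&\text{for } f(r)\chi_K\ \ (\text{negative parity}).\end{cases}\tag{6}
$$
Thus $\alpha=\beta=1$ is reached by a positive parity level at the centre of the soliton, where $F=\pi$. It is also reached by a negative parity level outside the core, where $F=0$. In this limit the spectrum depends only on the meson–baryon thresholds, as we now show.

Adjoin the $K=0$ combination of $\vec t$ and $\vec q$. On the enlarged space define
$$
T=m_{\Lambda_c}+\tfrac14(m_D+3m_{D^*})+\tfrac12\Delta\,\vec N^2+d\,\vec N\cdot\vec s+\Delta_M\,\vec q\cdot\vec{\bar s},\qquad\vec N=\vec R+\vec t .
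$$
Here $N=0,1$ is the light spin of the charmed baryon. The eigenstates of $T$ are the $S$ wave pairs $\Lambda_c\bar D$, $\Lambda_c\bar D^*$, $\Sigma_c\bar D$, $\Sigma_c^*\bar D$, $\Sigma_c\bar D^*$ and $\Sigma_c^*\bar D^*$. Its eigenvalues are their thresholds,
$$
T_1,\dots,T_6=4153.7,\ 4295.1,\ 4320.7,\ 4385.3,\ 4462.1,\ 4526.7\ {\rm MeV}.
$$

Let $P$ project on $K=1$, where $\vec t$ and $\vec q$ both reduce to $\vec K/2$. Comparison with Eq. (3) gives $H=PTP+\epsilon$, with $M_0=4417.3\ {\rm MeV}+\epsilon$.

Let the vectors $u_\mu$ span the $K=0$ states of spin $J$. An eigenvector $\psi$ of $PTP$ with eigenvalue $E$ is orthogonal to them, while $(E-T)\psi$ is a combination of them. With $g_i=1/(E-T_i)$ this means
$$
\psi_i=g_i\sum_\mu\lambda_\mu u_{\mu i},\qquad \sum_{\nu,i}u_{\mu i}\,g_i\,u_{\nu i}\,\lambda_\nu=0 .\tag{7}
$$

For $J=3/2$ the only $K=0$ state is $|{\uparrow_R\uparrow_s\uparrow_{\bar s}}\rangle(|{\uparrow_t\downarrow_q}\rangle-|{\downarrow_t\uparrow_q}\rangle)/\sqrt2$. Its first term is a $\Sigma_c^*$ with $\bar D$ and $\bar D^*$ in equal parts. Its second term is a $\bar D^*$ with $\Lambda_c,\Sigma_c,\Sigma_c^*$ in the proportion $3:1:2$. Therefore $u_i^2=\frac14,\frac14,\frac1{12},\frac5{12}$ for $i=2,4,5,6$.

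For $J=1/2$ there are two $K=0$ states, labelled by $\mu=|\vec R+\vec{\bar s}|=0,1$. The first contains $(N=0,\bar D)$ and $(N=1,\bar D^*)$ with probabilities $\frac14,\frac34$. The second contains $(N=0,\bar D^*)$, $(N=1,\bar D)$ and $(N=1,\bar D^*)$ with probabilities $\frac14,\frac14,\frac12$. Coupling to $\vec s$ resolves the two $(N=1,\bar D^*)$ states into channels 5 and 6, with amplitudes $(1,\sqrt2)/\sqrt3$ and $(\sqrt2,-1)/\sqrt3$. For $i=1,2,3,5,6$ this gives
$$
u_0=\Big(\tfrac12,0,0,\tfrac12,\tfrac1{\sqrt2}\Big),\qquad u_1=\Big(0,\tfrac12,\tfrac12,\tfrac1{\sqrt3},-\tfrac1{\sqrt6}\Big).
$$

By Eq. (7) the masses are $M=E+\epsilon$, where
$$
\begin{aligned}
J=\tfrac12:&\quad (g_1+g_5+2g_6)(3g_2+3g_3+4g_5+2g_6)=4(g_5-g_6)^2,\\
J=\tfrac32:&\quad 3g_2+3g_4+g_5+5g_6=0,\\
J=\tfrac52:&\quad E=T_6 .
\end{aligned}\tag{8}
$$
The left side of the second equation decreases from $+\infty$ to $-\infty$ between consecutive poles. Exactly one $J=3/2$ root thus lies in each gap between the four thresholds. All roots and their channel probabilities are listed in Table I.

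**Table I.** Roots of Eq. (8) and probabilities $p_i=\psi_i^2$ from Eq. (7).

| $J$ | $E$ (MeV) | $\Lambda_c\bar D$ | $\Lambda_c\bar D^*$ | $\Sigma_c\bar D$ | $\Sigma_c^*\bar D$ | $\Sigma_c\bar D^*$ | $\Sigma_c^*\bar D^*$ |
|---|---|---|---|---|---|---|---|
| 1/2 | 4240.8 | 0.746 | 0.002 | 0.001 | – | 0.108 | 0.143 |
| 1/2 | 4307.0 | 0.000 | 0.567 | 0.427 | – | 0.003 | 0.002 |
| 3/2 | 4329.6 | – | 0.685 | – | 0.264 | 0.016 | 0.035 |
| 1/2 | 4397.4 | 0.004 | 0.181 | 0.322 | – | 0.306 | 0.188 |
| 3/2 | 4432.0 | – | 0.050 | – | 0.429 | 0.346 | 0.174 |
| 3/2 | 4479.4 | – | 0.015 | – | 0.057 | 0.555 | 0.374 |
| 5/2 | 4526.7 | – | – | – | – | – | 1 |

*Widths.* At order $N_c^0$ the dynamics conserves $\vec K$ and both heavy spins, and does not involve the rotor. A negative parity level therefore couples to the outgoing $S$ wave $\chi_K$ through one amplitude, common to the whole multiplet. Outside the soliton the decay channels are the eigenstates of $T$, so that
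$$
\Gamma_-=\gamma\sum_{i\ \rm open}p_i\,k_i,\qquad k_i=\sqrt{2m_i(M-T_i)},\tag{9}
$$
where $m_i$ is the reduced mass. An analogous overlap rule is used for quark model states in Ref. [7].

We take $\gamma$ to be independent of momentum, and evaluate $k_i$ at the measured mass where there is one. We neglect $D$ waves, three-body decays and the level shifts that accompany the widths. Decays to charmonium involve a three-meson vertex and are suppressed at large $N_c$.

For positive parity we assume that the outgoing wave keeps the form $(\vec\tau\cdot\hat r)\chi_K$. The average over $\hat r$ leaves the meson spin unchanged and replaces $\vec t$ by $-\vec t/3$ in the baryon projectors
$$
\Pi_{\Lambda_c}=\tfrac14-\vec R\cdot\vec t,\qquad \Pi_{\Sigma_c^*}=\tfrac12+\tfrac23(\vec R\cdot\vec t+\vec R\cdot\vec s+\vec t\cdot\vec s\,).
$$
The $\Lambda_c$ channels are then fed only by the $\Sigma_c^{(*)}$ components, with weight 1/3. A $\Sigma_c^*$ component feeds the $\Sigma_c$ and $\Sigma_c^*$ with weights 1/9 and 5/9. These rules give the probabilities $p_i'$ of all channels open to the observed states, and $\Gamma_+=\gamma'\sum p_i'k_i^3$.

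*Comparison with experiment.* The results are collected in Table II. For the assignment shown, a least squares fit gives $\epsilon=0$ to within 1 MeV and an rms mass deviation of 13 MeV. The sums in Eq. (9) are 108, 205, 175 and 31 MeV. Normalizing to the $P_c(4440)$ gives $\gamma=0.118$.

**Table II.** Masses and widths in MeV for $\alpha=\beta=1$. Data are from Refs. [1,3]. The column "Quartet" is explained in the text.

| State | $M_{\rm exp}$ | $J$ | $M$ | Quartet | $\Gamma_{\rm exp}$ | $\Gamma_-$ | $\Gamma_+$ |
|---|---|---|---|---|---|---|---|
| $P_c(4312)$ | $4311.9\pm0.7^{+6.8}_{-0.6}$ | 1/2 | 4307 | 4311 | $9.8\pm2.7^{+3.7}_{-4.5}$ | 13 | 4.9 |
| $P_c(4337)$ | $4337^{+7}_{-4}\pm2$ | 3/2 | 4330 | 4361 | $29^{+26}_{-12}\pm14$ | 24 | 3.9 |
| $P_c(4440)$ | $4440.3\pm1.3^{+4.1}_{-4.7}$ | 3/2 | 4432 | 4413 | $20.6\pm4.9^{+8.7}_{-10.1}$ | input | input |
| $P_c(4457)$ | $4457.3\pm0.6^{+4.1}_{-1.7}$ | 3/2 | 4479 | 4462 | $6.4\pm2.0^{+5.7}_{-1.9}$ | 3.6 | 14 |

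For negative parity the three predicted widths lie within about one standard deviation of the data, and the four widths come out in the observed order. For positive parity the deviations are 0.9 to 1.4 standard deviations. The main defect is the $P_c(4457)$–$P_c(4440)$ splitting, which is 47 MeV instead of 17 MeV.

The first order quartet of Ref. [9] is contained in Eq. (3). Keeping only $j=3/2$ at $\alpha=\beta=1$ leaves the spin dependence $\frac13\Delta_M\,\vec j\cdot\vec{\bar s}+\frac23d\,\vec j\cdot\vec s$. With our inputs and a least squares constant this gives the column "Quartet", with an rms deviation of 18 MeV. In the soliton picture the $j=1/2$ states cannot be dropped, since they lie only $\frac34|\alpha|\Delta\le158$ MeV away. The three holographic masses [13] deviate from the three peaks of Ref. [1] by 52 MeV rms after the best common shift.

The masses alone are a weak test, because the mean spacing of our seven levels is only 48 MeV. The quartet has no such freedom of assignment. Two alternatives should be noted.

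First, $\epsilon=20$ MeV gives an rms deviation of 15 MeV, with the two upper peaks assigned to the fourth and fifth levels. The $P_c(4440)$ then has spin 1/2, and the $P_c(4457)$ has $\Gamma_-=15$ MeV.

Second, $\alpha$ may be left free. For $\alpha=2/3$, $\beta=1$ and $M_0=4453.6$ MeV, Eq. (4) gives 4311, 4363 and 4443 MeV for $J=1/2$, and 4391, 4455 and 4504 MeV for $J=3/2$. The three peaks of Ref. [1] are then reproduced within 3 MeV, but the $P_c(4337)$ is missed by 26 MeV. The $P_c(4312)$ becomes the lowest level, which is about three quarters $\Lambda_c\bar D$. For negative parity it would be broader than the $P_c(4440)$, contrary to the measured values.

## III. Conclusions

The results rest on the existence of an isolated anticharmed level with $K=1$. Given that level, Eqs. (4) and (5) solve the HQS calculation left open in Ref. [10] for this configuration, through orders $1/N_c$ and $1/m_Q$. The ambiguity of that work drops out of all mass differences, and no mixing within the multiplet is neglected.

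The numerical comparison is less firm than the mass formula. The overall mass and the decay coupling are fitted, and $\alpha=\beta=1$ is a limiting case. The fit places the multiplet above the $\Lambda_c\bar D$ threshold, so the level must be quasi-bound. We have not shown that a particular soliton Lagrangian produces such a level with the negative parity that the widths mildly favour. For the three peaks of Ref. [1], molecular fits remain more precise than Table II. What is gained is a description of four masses and four widths with two constants.

The assignment of Table II can be tested. It gives spin 3/2 to both the $P_c(4440)$ and the $P_c(4457)$, unlike Refs. [4,8,9]. For negative parity the two lower peaks decay almost entirely to $\Lambda_c\bar D^*$, as is also found for a molecular $P_c(4312)$ [17]. The two upper peaks decay to $\Sigma_c^*\bar D$ with branching fractions of about 85% and 70%. For positive parity the two lower peaks decay almost entirely to $\Lambda_c\bar D$ instead.

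Three further states are required. Two have spin 1/2 and lie near 4241 and 4397 MeV, with $\Gamma_-\approx37$ and 25 MeV. The third has spin 5/2 and lies near 4527 MeV. None has been established, and excluding the first would rule out this assignment. Once the multiplet is complete, Eq. (5) will distinguish it from the molecular one.

Equation (8) carries over to hidden bottom. We use the masses 5619.6, 5813.1 and 5832.5 MeV for $\Lambda_b,\Sigma_b,\Sigma_b^*$, and 5279.6 and 5324.7 MeV for $B,B^*$ [16]. Up to one additive constant, which need not equal the charm value, the levels are 10962, 10989 and 11111 MeV for $J=1/2$, 10992, 11126 and 11142 MeV for $J=3/2$, and 11157 MeV for $J=5/2$. The omitted spin dependent terms should be smaller there than for charm.
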